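\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\newcommand{\GalL}{\operatorname{Gal}_{L}}
\newcommand{\GalKP}{\operatorname{Gal}_{KP}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
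\newcommand{\cL}{\mathcal{L}}

\title[Galois groups and Ellis semigroups of NIP theories]{The Lascar group of an NIP theory is the maximal group image of its Ellis semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernel of the canonical epimorphism from the Ellis group of an NIP theory onto its Lascar group: it consists of the elements that are products of minimal idempotents. The Lascar group is thus the largest group which is a homomorphic image of the Ellis semigroup of the theory. No amenability or countability is assumed.

As a consequence, we prove the conjecture of Hoffmann and Krupi\'nski that the Bohr compactification below the Ellis semigroup of an NIP theory is its Kim--Pillay group. We also characterize $G$-compactness, and the validity of Newelski's conjecture for an NIP theory, in terms of multiplication of idempotents.

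The main construction also shows that a minimal left ideal of the Ellis semigroup is a highly proximal extension of every minimal subflow of the underlying space of types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Ellis semigroup of a first-order theory, and show that under NIP both the Lascar group and the Kim--Pillay group can be recovered from it by universal properties. This resolves a conjecture from \cite{HK}.

Let us begin with the dynamical notions involved. Suppose that a group $G$ acts by homeomorphisms on a compact Hausdorff space $X$. The closure of $G$ in $X^X$ is the \emph{Ellis semigroup} $E(X)$. An idempotent of $E(X)$ is \emph{minimal} if it lies in a minimal left ideal. If $u$ is an idempotent in a minimal left ideal $\cM$, then $u\cM$ is a group, the \emph{Ellis group} of the flow. An \emph{ambit} is a flow with a distinguished point $x_0$ whose orbit is dense; for instance, $(E(X),\id)$ is an ambit. Following \cite{HK}, consider the homomorphisms $b\colon G\to B$ with dense image in a compact Hausdorff group such that $gx_0\mapsto b(g)$ is well defined and extends continuously to $X$. The universal one among them is the \emph{Bohr compactification of $G$ below $(X,x_0)$}.

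Now let $T$ be a complete theory, $\fC$ its monster model, and $\bar c$ an enumeration of $\fC$. The space $S_{\bar c}(\fC)$ of global types extending $\tp(\bar c/\emptyset)$ is an $\Aut(\fC)$-ambit with distinguished point $\tp(\bar c/\fC)$. We call $E:=E(S_{\bar c}(\fC))$ the \emph{Ellis semigroup of $T$}. Krupi\'nski, Pillay and Rzepecki \cite{KPR} constructed a semigroup epimorphism $\rho$ from $E$ onto the Lascar group, which gives group epimorphisms
\[
u\cM\longrightarrow \GalL(T)\longrightarrow \GalKP(T).
\]
These maps underlie the analysis of strong types in \cite{KPR,KR}. \emph{Newelski's conjecture} for $T$ is the statement that their composition is an isomorphism. It is modeled on a conjecture about definable groups \cite{New09}, which holds for definably amenable NIP groups \cite{CS} and fails for $\mathrm{SL}_2(\mathbb R)$ \cite{GPP}. For theories, Krupi\'nski, Newelski and Simon proved the following.

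\begin{fact}\cite[Theorem 0.7]{KNS}\label{fac:KNS}
If $T$ is NIP and amenable, i.e.~$S_{\bar c}(\fC)$ carries an $\Aut(\fC)$-invariant Borel probability measure, then $u\cM\to\GalKP(T)$ is an isomorphism.
\end{fact}

Amenability cannot be omitted, since there are NIP theories with $\GalL(T)\neq\GalKP(T)$ \cite{CLPZ}. For a general NIP theory, the Ellis group is known to be a compact Hausdorff group in its $\tau$-topology. This was proved for metrizable tame minimal flows by Chernikov, Gannon and Krupi\'nski \cite{CGK}, and without metrizability by Basso and Zucker \cite{BZ}. Hoffmann and Zucker \cite{HZ} have since extended Glasner's structure theorem to all tame minimal flows. These results concern abstract flows, and do not say which quotients of the Ellis group are the Galois groups.

Hoffmann and Krupi\'nski showed that, for every $T$, the map $\Aut(\fC)\to\GalKP(T)$ is the Bohr compactification below $S_{\bar c}(\fC)$. They predicted that under NIP nothing changes on passing to the larger ambit $E$.

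\begin{conjecture}\cite{HK}\label{conj}
If $T$ is NIP, then the Bohr compactifications of $\Aut(\fC)$ below $(S_{\bar c}(\fC),\tp(\bar c/\fC))$ and below $(E,\id)$ coincide.
\end{conjecture}

For amenable $T$ this follows from Fact \ref{fac:KNS}. Its analogue for definable groups follows from the theorem of Chernikov, Pillay and Simon \cite{CPS} that $G^{00}$ is unchanged in the Shelah expansion.

Conjecture \ref{conj} is about continuous homomorphisms from $E$ to compact groups. Our main result describes \emph{all} homomorphisms from $E$ to \emph{all} groups.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $T$ be NIP.
\begin{enumerate}
\item Every semigroup homomorphism from $E$ to a group factors uniquely through $\rho\colon E\to\GalL(T)$.
\item An element of a minimal left ideal of $E$ has trivial image in $\GalL(T)$ if and only if it is a product of minimal idempotents.
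\item The fibers of $\rho$ are the classes of the equivalence relation on $E$ generated by proximality.
\end{enumerate}
\end{theorem}

In particular, the abstract semigroup $E$ determines the abstract group $\GalL(T)$. We deduce the following.

\begin{corollary}[Corollaries \ref{cor:Bohr}--\ref{cor:Gcompact}]
Let $T$ be NIP.
\begin{enumerate}
\item Conjecture \ref{conj} holds.
\item Newelski's conjecture holds for $T$ if and only if the product of any two minimal idempotents of $E$ is an idempotent.
\item $T$ is $G$-compact if and only if, for some $n$, every product of minimal idempotents of $E$ is a product of $n$ of them.
\end{enumerate}
\end{corollary}

Both Theorem \ref{thm:intro} and the conclusion of Conjecture \ref{conj} can fail without NIP (Example \ref{ex}). Tameness of the flow is not enough either: for an abstract tame ambit the two Bohr compactifications may differ, and \cite{HK} asks for a dynamical explanation of the better behavior of model-theoretic ambits. For theories, the following provides one.

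\begin{theorem}[Theorem \ref{thm:hp}]
Let $T$ be NIP and let $\cM$ be a minimal left ideal of $E$. For every $q\in S_{\bar c}(\fC)$, the evaluation map $\eta\mapsto\eta(q)$ from $\cM$ onto the minimal flow $\cM q$ is highly proximal.
\end{theorem}

Section \ref{sec:prelim} contains the background. In Section \ref{sec:dyn} we consider an arbitrary flow with an equivariant map from a minimal subflow \emph{back} to a minimal left ideal. We show that such a map inverts evaluation up to proximality and an automorphism, even if it is only continuous in a very weak sense. In Section \ref{sec:transport} we construct such a map for an NIP theory, by moving types invariant over a small model $M$ to an external copy of $M$. In Section \ref{sec:galois} we deduce that every element of $E$ is joined to an automorphism of $\fC$ by four proximal steps, and the results above follow.

Several ingredients come from earlier work. Lemma \ref{lem:u} is a version, over a model, of the analysis of almost periodic types in \cite{KNS}. The map in Section \ref{sec:transport} is closely related to the convolution of invariant types of Gannon, Hoffmann and Krupi\'nski \cite{GHK}. Its regularity comes from the strong Borel definability of invariant types \cite{HP}, which was applied to Ellis groups in \cite{CS,KNS,CGK}. The use of idempotents and proximality to describe distal and equicontinuous factors is standard in topological dynamics, see \cite{Aus} and \cite{KY}. A different description of the Lascar group, by definability patterns and valid in every theory, is due to Hrushovski \cite{Hru}.

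\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and Ellis semigroups}

Let $G$ be a discrete group, $X$ a $G$-flow, and $E=E(X)$. We do not distinguish between an element of $G$ and its image in $E$. The maps $\eta\mapsto\eta\xi$ and $\eta\mapsto g\eta$ are continuous for $\xi\in E$ and $g\in G$. So $E$ is a $G$-flow, and its minimal subflows are its minimal left ideals. We write $\cK$ for the union of the minimal left ideals, $J$ for the set of idempotents in $\cK$, and $J^n$ for the set of products of $n$ elements of $J$. Then $J^n\subseteq J^{n+1}$, and we put $\langle J\rangle:=\bigcup_{n\geq1}J^n$.

\begin{fact}[see \cite{Aus,HS}]\label{fac:Ellis}\leavevmode
\begin{enumerate}
\item Every non-empty closed subsemigroup of $E$ contains an idempotent. Every left ideal contains a minimal left ideal, and minimal left ideals are closed.
\item Let $\cM$ be a minimal left ideal. Then $E\xi=\cM$ and $\xi u=\xi$ for all $\xi\in\cM$ and $u\in J\cap\cM$. The sets $u\cM$, for $u\in J\cap\cM$, partition $\cM$, and $u\cM$ is a group with identity $u$. For $x\in X$, the set $\cM x$ is a minimal subflow of $X$.
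\item $\cK$ is a two-sided ideal. If $u\in\cM$ and $v\in\cN$ are idempotents in minimal left ideals, then $\eta\mapsto u\eta u$ is a bijection from $v\cN$ to $u\cM$.
\end{enumerate}
\end{fact}

Two points $x,x'$ of $X$, or of $E$, are \emph{proximal} if $\eta x=\eta x'$ for some $\eta\in E$. An epimorphism of minimal flows is \emph{highly proximal} if every non-empty open subset of its domain contains a fiber.

\begin{remark}\label{rem:prox}
Let $W$ be a subflow of $E$ and $\xi,\xi'\in W$. Assume that for every open cover of $W$ there is $g\in G$ such that $g\xi$ and $g\xi'$ lie in a common member of the cover. Then $\xi$ and $\xi'$ are proximal.

Indeed, otherwise the compact set $\{(\eta\xi,\eta\xi'):\eta\in E\}$ misses the diagonal of $W$. The open sets $V\subseteq W$ for which it misses $V\times V$ then form a cover contradicting the assumption.
\end{remark}

The next lemma is standard.

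\begin{lemma}\label{lem:idem}
If $\xi,\xi'$ are proximal elements of a minimal left ideal $\cM$, then $\xi'=w\xi$ for some $w\in J$.
\end{lemma}

\begin{proof}
The set $\{\eta\in E:\eta\xi=\eta\xi'\}$ is a left ideal, so it contains a minimal left ideal $\cN$. As $\cN\xi'$ is a left ideal contained in $\cM$, it equals $\cM$. Hence $\{\eta\in\cN:\eta\xi'=\xi'\}$ is a non-empty closed subsemigroup. If $w$ is an idempotent in it, then $\xi'=w\xi'=w\xi$.
\end{proof}

\subsection{The Ellis semigroup of a theory}\label{sec:setting}

Let $T$ be a complete $\cL$-theory. Let $\fC\models T$ be $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>2^{|T|}$. ``Small'' means of size less than $\kappa$, and a \emph{small model} is a small elementary substructure of $\fC$. In particular, there are small $\aleph_0$-saturated models.

Let $\bar x=(x_c)_{c\in\fC}$ be the variables corresponding to $\bar c$, and put
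\[
Y:=S_{\bar c}(\fC),\qquad p_0:=\tp(\bar c/\fC).
\]
The group $\Aut(\fC)$ acts on $Y$ by
\[
\varphi(\bar x,b)\in\sigma p\iff\varphi(\bar x,\sigma^{-1}(b))\in p.
\]
Thus $\sigma p_0=\tp(\sigma(\bar c)/\fC)$, and the orbit of $p_0$ is dense. Except in Section \ref{sec:dyn}, from now on $E$ denotes $E(Y)$. Its topology is generated by the clopen sets
\[
[p,\varphi,b]:=\{\eta\in E:\varphi(\bar x,b)\in\eta(p)\},
\]
where $p\in Y$, $\varphi(\bar x,y)\in\cL$, and $b$ is a finite tuple from $\fC$. By compactness, every open cover of a closed subset of $E$ is refined by the partition that finitely many such sets induce on it.

Fix a small model $M$, enumerated by $\bar m$, and let $\bar x_M$ be the corresponding subtuple of $\bar x$. The group $\Autf(\fC)$ is generated by the groups $\Aut(\fC/N)$, where $N$ ranges over small models, and $\GalL(T):=\Aut(\fC)/\Autf(\fC)$. The class of $\sigma$ in $\GalL(T)$ depends only on $\tp(\sigma(\bar m)/M)$. This gives a surjection onto $\GalL(T)$ from the space $S_{\bar m}(M)$ of types over $M$ extending $\tp(\bar m/\emptyset)$, and $\GalL(T)$ is a topological group with the quotient topology. Its quotient by the closure of the identity is the compact Hausdorff group $\GalKP(T)$. The theory is \emph{$G$-compact} if $\GalL(T)$ is Hausdorff. We refer to \cite{CLPZ} for all of this.

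The map $\rho$ is the composition
\[
E\longrightarrow Y\longrightarrow S_{\bar m}(M)\longrightarrow\GalL(T),
\]
where the first arrow is evaluation at $p_0$ and the second is restriction. These two arrows are continuous surjections of compact Hausdorff spaces, so \emph{$\rho$ is a topological quotient map}. It sends each automorphism to its class.

\begin{fact}\cite[Section 2]{KPR}\label{fac:KPR}
The map $\rho$ is a semigroup homomorphism. Its restriction to an Ellis group $u\cM$ is a group epimorphism onto $\GalL(T)$, and a topological quotient map when $u\cM$ carries the $\tau$-topology.
\end{fact}

It follows that $\rho$ sends idempotents to the identity, and takes equal values on proximal elements.

\subsection{Consequences of NIP}

A subset of a topological space is \emph{constructible} if it is a finite Boolean combination of closed sets. The boundary of a constructible set is nowhere dense.

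\begin{fact}\label{fac:NIP}
Assume that $T$ is NIP.
\begin{enumerate}
\item \cite{CK} A formula which forks over $M$ divides over $M$.
\item \cite[Proposition 2.1]{HP} A global type which does not fork over $M$ is $M$-invariant.
\item \cite[Proposition 2.6]{HP} If $p(x)$ is a global $M$-invariant type and $\varphi(x,y)\in\cL$, then $\{\tp(b/M):\varphi(x,b)\in p\}$ is a constructible subset of $S_y(M)$.
\end{enumerate}
\end{fact}

Each formula involves finitely many variables, so these statements apply to types in $Y$. The next fact is needed only for Corollary \ref{cor:Newelski}. It holds because the flow $Y$ is tame under NIP \cite[Corollary 5.8]{KR}.

\begin{fact}[\cite{CGK}, {\cite[Theorem 11.7]{BZ}}; see \cite{HK} for this formulation]\label{fac:Hausdorff}
If $T$ is NIP, then every Ellis group $u\cM$ in $E$ is a compact Hausdorff topological group in the $\tau$-topology.
\end{fact}

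\section{Equivariant maps into a minimal left ideal}\label{sec:dyn}

In this section $X$ is an arbitrary $G$-flow.

\begin{proposition}\label{prop:dyn}
Let $\cM$ be a minimal left ideal of $E(X)$, and $Z$ a minimal subflow of $X$. Let $s\colon Z\to\cM$ be a $G$-equivariant map, not necessarily continuous, such that
\begin{itemize}
\item[$(*)$] for every open cover of $\cM$ there is a non-empty open $U\subseteq Z$ such that $\overline{s[U]}$ is contained in a member of the cover.
\end{itemize}
Then:
\begin{enumerate}
\item every element of $\cM$ is proximal to an element of $s[Z]$;
\item for every $z_0\in Z$, the map $e\colon\cM\to Z$ given by $e(\eta):=\eta(z_0)$ is highly proximal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq Z\times\cM$ be the closure of the graph of $s$, and for $z\in Z$ put $\Gamma_z:=\{\xi:(z,\xi)\in\Gamma\}$. Since $s$ is equivariant, $\Gamma$ is $G$-invariant, that is $g\Gamma_z=\Gamma_{gz}$.

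\begin{clm*}
For every $z\in Z$ and every open cover of $\cM$, there is $g\in G$ such that $g\Gamma_z$ is contained in a member of the cover.
\end{clm*}

\begin{proof}[Proof of the claim]
Take $U$ as in $(*)$. By minimality of $Z$, there is $g$ with $gz\in U$. As $U$ is open, $g\Gamma_z=\Gamma_{gz}\subseteq\overline{s[U]}$.
\end{proof}

Fix $z_0\in Z$, put $\xi_0:=s(z_0)$, and define $R\colon\cM\to\cM$ by $R(\eta):=\eta\xi_0$. This map is continuous and $G$-equivariant. By Fact \ref{fac:Ellis}(2), $\xi_0$ belongs to a group $v\cM$, and $\eta v=\eta$ for all $\eta\in\cM$. So right multiplication by the inverse of $\xi_0$ in $v\cM$ is inverse to $R$. Hence $R$ is an automorphism of the flow $\cM$.

We have $(gz_0,g\xi_0)\in\Gamma$ for all $g\in G$. Since $\Gamma$ is closed and $\eta\mapsto(\eta(z_0),\eta\xi_0)$ is continuous on $E(X)$, it follows that
\begin{equation}\label{eq:R}
R(\eta)\in\Gamma_{e(\eta)}\quad\text{for all }\eta\in\cM.
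\end{equation}

(1) By the claim and Remark \ref{rem:prox}, any two elements of a set $\Gamma_z$ are proximal. So $R(\eta)$ is proximal to $s(e(\eta))$ by \eqref{eq:R}. This suffices, as $R$ is onto $\cM$.

(2) The map $e$ is onto, since $Z$ is minimal. Let $V\subseteq\cM$ be open and non-empty. By minimality of $\cM$, the sets $hR[V]$, $h\in G$, form an open cover of $\cM$. Applying the claim and translating, we find $z\in Z$ with $\Gamma_z\subseteq R[V]$. By \eqref{eq:R}, $R[e^{-1}(z)]\subseteq R[V]$, so $e^{-1}(z)\subseteq V$.
\end{proof}

\section{Transporting invariant types}\label{sec:transport}

We return to the setting of Section \ref{sec:setting}. Throughout this section $T$ is NIP and $\cM$ is a minimal left ideal of $E$. Our aim is to construct a map $s$ as in Proposition \ref{prop:dyn}.

\subsection{An idempotent with invariant values}

\begin{lemma}\label{lem:u}
There is an idempotent $u\in\cM$ such that $u(p)$ is $M$-invariant for every $p\in Y$.
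\end{lemma}

\begin{proof}
We first show that every non-empty closed $\Aut(\fC/M)$-invariant set $F\subseteq Y$ contains an $M$-invariant type. Suppose not. By Fact \ref{fac:NIP}(2), every type in $F$ forks over $M$. A disjunction of forking formulas forks, so by compactness a single formula $\psi(\bar x,b)$ which forks over $M$ belongs to all types in $F$. By Fact \ref{fac:NIP}(1), there are tuples $b_i\equiv_M b$ in $\fC$ such that $\{\psi(\bar x,b_i):i<\omega\}$ is inconsistent. But $F$ is $\Aut(\fC/M)$-invariant, so each $\psi(\bar x,b_i)$ belongs to all types in $F$, a contradiction.

Thus every minimal subflow of the $\Aut(\fC/M)$-flow $Y$ consists of one $M$-invariant type. The Ellis semigroup of this flow is contained in $E$. Let $\zeta$ be an element of one of its minimal left ideals. By Fact \ref{fac:Ellis}(2), $\zeta(p)$ is $M$-invariant for every $p\in Y$.

Choose $\xi\in\zeta\cM\subseteq\cM$, and let $u\in\cM$ be the idempotent with $\xi\in u\cM$. Then $u=\xi\xi^{-1}\in\zeta E$, where the inverse is taken in $u\cM$. So every value of $u$ is a value of $\zeta$.
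\end{proof}

\subsection{The transport map}

Fix $u$ as in Lemma \ref{lem:u}. For $p\in Y$ and $\varphi(\bar x,y)\in\cL$, let
\[
D_{p,\varphi}:=\{\tp(b/M):\varphi(\bar x,b)\in u(p)\}\subseteq S_y(M).
\]
This set is constructible by Fact \ref{fac:NIP}(3). Since $u(p)$ is $M$-invariant, for every $\sigma\in\Aut(\fC)$ we have
\begin{equation}\label{eq:sigmau}
\varphi(\bar x,b)\in(\sigma u)(p)\iff\tp(\sigma^{-1}(b)/M)\in D_{p,\varphi}.
\end{equation}
The right-hand side depends only on the type of $\sigma(\bar m)$ over $b$. It therefore makes sense when $\sigma(\bar m)$ is replaced by a copy of $\bar m$ outside $\fC$, as follows.

For $q\in Y$ and a finite tuple $b$ from $\fC$, put
\[
t_b(q):=\{\psi(y,\bar m):\psi(y,\bar x_M)\in\cL\text{ and }\psi(b,\bar x_M)\in q\}.
\]
Given a small $A\subseteq\fC$, say that $\sigma\in\Aut(\fC)$ \emph{represents $q$ over $A$} if $\sigma(\bar m)$ realizes the restriction of $q$ to the variables $\bar x_M$ and the parameters $A$. Such a $\sigma$ always exists, by saturation and strong homogeneity. For such a $\sigma$ and any $b$ from $A$,
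\begin{equation}\label{eq:tb}
t_b(q)=\tp(\sigma^{-1}(b)/M).
\end{equation}
In particular, $t_b(q)\in S_y(M)$. It is immediate from the definition that $t_b\colon Y\to S_y(M)$ is continuous, and that $t_b(\tau q)=t_{\tau^{-1}(b)}(q)$ for all $\tau\in\Aut(\fC)$.

\begin{definition}\label{def:s}
For $q,p\in Y$, let
\[
s(q)(p):=\{\varphi(\bar x,b):\varphi(\bar x,y)\in\cL,\ b\in\fC^y,\ t_b(q)\in D_{p,\varphi}\}.
\]
\end{definition}

\begin{lemma}\label{lem:s}\leavevmode
\begin{enumerate}
\item If $\sigma$ represents $q$ over $A$, then $s(q)(p)|_A=(\sigma u)(p)|_A$ for all $p\in Y$.
\item For every $q\in Y$, $s(q)$ is an element of $\cM$.
\item The map $s\colon Y\to\cM$ is $\Aut(\fC)$-equivariant.
\item The restriction of $s$ to any minimal subflow $Z$ of $Y$ satisfies $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Combine \eqref{eq:sigmau} and \eqref{eq:tb}.

(2) By (1), the restriction of $s(q)(p)$ to each small set is a complete type containing $\tp(\bar c/\emptyset)$. So $s(q)$ is a function from $Y$ to $Y$. In (1) the same $\sigma$ works for all $p$, so $s(q)$ lies in the closure of $\Aut(\fC)u$ in $Y^Y$. This closure is $Eu=\cM$.

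(3) For $\tau\in\Aut(\fC)$ we have
\begin{align*}
\varphi(\bar x,b)\in s(\tau q)(p)&\iff t_{\tau^{-1}(b)}(q)\in D_{p,\varphi}\\
&\iff\varphi(\bar x,\tau^{-1}(b))\in s(q)(p)
\iff\varphi(\bar x,b)\in(\tau s(q))(p).
\end{align*}

(4) Given an open cover of $\cM$, choose sets $[p_i,\varphi_i,b_i]$, $i<n$, inducing a clopen partition of $\cM$ which refines it. Each of the sets
\[
C_i:=\{q\in Z:s(q)\in[p_i,\varphi_i,b_i]\}=Z\cap t_{b_i}^{-1}[D_{p_i,\varphi_i}]
\]
is constructible in $Z$, so its boundary in $Z$ is nowhere dense. Pick a point of $Z$ outside these $n$ boundaries. It has an open neighborhood $U\subseteq Z$ which, for each $i$, is either contained in $C_i$ or disjoint from it. Then $s[U]$, and hence its closure, is contained in one piece of the partition.
\end{proof}

\begin{theorem}\label{thm:hp}
Let $T$ be NIP and let $\cM$ be a minimal left ideal of $E$. For every $q\in Y$, the map $\cM\to\cM q$ given by $\eta\mapsto\eta(q)$ is highly proximal.
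\end{theorem}

\begin{proof}
Let $Z:=\cM q$ and $z_0:=u(q)\in Z$. For $\eta\in\cM$ we have $\eta(z_0)=(\eta u)(q)=\eta(q)$. Now apply Proposition \ref{prop:dyn}(2), using Lemma \ref{lem:s}.
\end{proof}

\section{The Galois groups}\label{sec:galois}

\subsection{Lascar strong automorphisms and proximality}

The two lemmas in this subsection hold in any theory. Let $\Sigma$ be the set of automorphisms of $\fC$ which fix some small $\aleph_0$-saturated model pointwise.

\begin{lemma}\label{lem:agree}
Let $N$ be a small $\aleph_0$-saturated model, and let $\xi,\xi'\in E$ satisfy $\xi(p)|_N=\xi'(p)|_N$ for all $p\in Y$. Then $\xi$ and $\xi'$ are proximal. In particular, $\tau\xi$ is proximal to $\xi$ for all $\tau\in\Sigma$ and $\xi\in E$.
\end{lemma}

\begin{proof}
Consider finitely many sets $[p_i,\varphi_i,b]$, where we have added dummy variables so that $b$ does not depend on $i$. Choose $b'$ in $N$ with $b'\equiv b$, and $\sigma\in\Aut(\fC)$ with $\sigma(b')=b$. For each $i$,
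\[
\sigma\xi\in[p_i,\varphi_i,b]\iff\varphi_i(\bar x,b')\in\xi(p_i)\iff\varphi_i(\bar x,b')\in\xi'(p_i)\iff\sigma\xi'\in[p_i,\varphi_i,b].
\]
So $\xi$ and $\xi'$ are proximal by Remark \ref{rem:prox}. For the last statement, note that if $\tau$ fixes $N$ pointwise, then $(\tau\xi)(p)|_N=\xi(p)|_N$.
\end{proof}

\begin{lemma}\label{lem:Sigma}
An automorphism which fixes a small model pointwise is a product of two elements of $\Sigma$. Hence every element of $\Autf(\fC)$ is a product of elements of $\Sigma$.
\end{lemma}

\begin{proof}
This is the usual coheir argument. Let $\tau$ fix a small model $M_0$ pointwise, and let $\bar n$ enumerate a small $\aleph_0$-saturated model. Let $\bar n'$ realize an extension of $\tp(\bar n/M_0)$ to a type over $M_0\bar n\tau(\bar n)$ which is finitely satisfiable in $M_0$. Then $\bar n'$ also enumerates a small $\aleph_0$-saturated model. As $\bar n\equiv_{M_0}\tau(\bar n)$, finite satisfiability gives $\bar n\equiv_{\bar n'}\tau(\bar n)$. Take $\tau_1\in\Aut(\fC/\bar n')$ with $\tau_1(\bar n)=\tau(\bar n)$. Then $\tau_2:=\tau_1^{-1}\tau$ fixes $\bar n$, and $\tau=\tau_1\tau_2$.
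\end{proof}

\subsection{The Lascar group}

The next proposition reduces questions about $E$ to questions about automorphisms.

\begin{proposition}\label{prop:key}
Let $T$ be NIP, $\cM$ a minimal left ideal of $E$, and $u\in\cM$ as in Lemma \ref{lem:u}. For every $\eta\in\cM$ there are $\xi\in\cM$ and $\sigma\in\Aut(\fC)$ such that any two consecutive terms of the sequence
\[
\eta,\quad\xi,\quad\sigma u,\quad\sigma
\]
are proximal. Moreover, $\eta=w_1w_2\sigma u$ for some $w_1,w_2\in J$, and $\rho(\eta)=\rho(\sigma)$.
\end{proposition}

\begin{proof}
Let $s$ be the map from Definition \ref{def:s}, and let $Z$ be a minimal subflow of $Y$. By Lemma \ref{lem:s} and Proposition \ref{prop:dyn}(1), $\eta$ is proximal to $\xi:=s(q)$ for some $q\in Z$. Let $\sigma$ represent $q$ over a small $\aleph_0$-saturated model. By Lemmas \ref{lem:s}(1) and \ref{lem:agree}, $\xi$ is proximal to $\sigma u$. Finally, left multiplication by $u\sigma^{-1}$ sends both $\sigma u$ and $\sigma$ to $u$.

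Since $\eta$, $\xi$ and $\sigma u$ lie in $\cM$, Lemma \ref{lem:idem} gives $\eta=w_1\xi$ and $\xi=w_2\sigma u$ with $w_1,w_2\in J$. Applying $\rho$ gives $\rho(\eta)=\rho(\sigma)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be NIP.
\begin{enumerate}
\item For every group $H$ and every semigroup homomorphism $f\colon E\to H$, there is a unique group homomorphism $\chi\colon\GalL(T)\to H$ with $f=\chi\circ\rho$.
\item $\{\eta\in\cK:\rho(\eta)=1\}=\langle J\rangle$.
\item For $\eta,\eta'\in E$, we have $\rho(\eta)=\rho(\eta')$ if and only if $\eta$ and $\eta'$ are joined by a finite sequence in $E$ whose consecutive terms are proximal.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). The inclusion $\supseteq$ holds because $\cK$ is an ideal and $\rho$ is a homomorphism. Conversely, let $\eta$ belong to a minimal left ideal $\cM$, with $\rho(\eta)=1$. Write $\eta=w_1w_2\sigma u$ as in Proposition \ref{prop:key}. Then $\sigma\in\Autf(\fC)$, so by Lemma \ref{lem:Sigma} we have $\sigma=\tau_1\cdots\tau_k$ with $\tau_i\in\Sigma$. By Lemmas \ref{lem:agree} and \ref{lem:idem}, $\tau\xi\in J\xi$ whenever $\tau\in\Sigma$ and $\xi\in\cM$. Using this $k$ times, we get
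\begin{equation}\label{eq:count}
\sigma u\in J^{k+1}\quad\text{and}\quad\eta\in J^{k+3}.
\end{equation}

(1) Fix $\cM$ and $u$ as in Lemma \ref{lem:u}. As $H$ is a group, $f$ sends every idempotent to $1$. If $\sigma\in\Autf(\fC)$, then $\sigma u\in\langle J\rangle$ by (2), so $f(\sigma)=f(\sigma u)=1$. Thus there is a homomorphism $\chi\colon\GalL(T)\to H$ with $f(\sigma)=\chi(\rho(\sigma))$ for all $\sigma\in\Aut(\fC)$.

Now let $\eta\in E$ be arbitrary. Since $\eta u\in\cM$, we can write $\eta u=w_1w_2\sigma u$ by Proposition \ref{prop:key}. Then $f(\eta)=f(\eta u)=f(\sigma)$, and likewise $\rho(\eta)=\rho(\sigma)$. So $f(\eta)=\chi(\rho(\eta))$. Uniqueness of $\chi$ follows from surjectivity of $\rho$.

(3) Proximal elements have the same image under $\rho$, which gives one direction. For the other, take $w\in J$. Any $\eta\in E$ is proximal to $w\eta$, which lies in $\cK$. So by Proposition \ref{prop:key}, $\eta$ is joined by four proximal steps to an automorphism $\sigma$. Similarly, $\eta'$ is joined to an automorphism $\sigma'$. If $\rho(\eta)=\rho(\eta')$, then $\rho(\sigma)=\rho(\sigma')$, so $\sigma'=\tau_1\cdots\tau_k\sigma$ for some $\tau_i\in\Sigma$. By Lemma \ref{lem:agree}, $\sigma$ and $\sigma'$ are joined by $k$ proximal steps.
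\end{proof}

\subsection{The Kim--Pillay group and Newelski's conjecture}

We can now prove Conjecture \ref{conj}.

\begin{corollary}\label{cor:Bohr}
If $T$ is NIP, then $\Aut(\fC)\to\GalKP(T)$ is the Bohr compactification of $\Aut(\fC)$ both below $(E,\id)$ and below $(Y,p_0)$.
\end{corollary}

\begin{proof}
The homomorphism $\Aut(\fC)\to\GalKP(T)$ is surjective, and by the definition of $\rho$ it factors continuously through $Y$ and through $E$. As $Y$ is a factor of $E$, it remains to check universality below $E$.

Let $b\colon\Aut(\fC)\to B$ be a homomorphism to a compact Hausdorff group which extends to a continuous map $f\colon E\to B$. For fixed $\sigma\in\Aut(\fC)$, the equality $f(\sigma\xi)=f(\sigma)f(\xi)$ holds for $\xi\in\Aut(\fC)$, hence by continuity for all $\xi\in E$. Fixing $\xi$ and using continuity in the left argument, we get $f(\eta\xi)=f(\eta)f(\xi)$ for all $\eta,\xi\in E$.

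By Theorem \ref{thm:main}(1), $f=\chi\circ\rho$ for a homomorphism $\chi\colon\GalL(T)\to B$. Since $\rho$ is a quotient map, $\chi$ is continuous. Since $B$ is Hausdorff, $\chi$ is trivial on the closure of the identity. So $b$ factors through a continuous homomorphism $\GalKP(T)\to B$.
\end{proof}

Next we identify both kernels in the sequence of maps from the Ellis group to the Galois groups. This gives a necessary and sufficient condition for the conclusion of Fact \ref{fac:KNS}.

\begin{corollary}\label{cor:Newelski}
Let $T$ be NIP, let $u\cM$ be any Ellis group in $E$, and put $D:=u\cM\cap\langle J\rangle$. Then $D$ is a normal subgroup of $u\cM$, and $\rho$ induces isomorphisms of topological groups
\[
u\cM/D\cong\GalL(T),\qquad u\cM/\overline D\cong\GalKP(T),
\]
where $u\cM$ carries the $\tau$-topology. Moreover, the following are equivalent:
\begin{enumerate}
\item $u\cM\to\GalKP(T)$ is an isomorphism;
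\item $u\cM\to\GalL(T)$ is an isomorphism;
\item $J$ is closed under multiplication.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(2), $D$ is the kernel of $\rho|_{u\cM}$. So the first isomorphism follows from Facts \ref{fac:KPR} and \ref{fac:Hausdorff}. The closure of the identity in $u\cM/D$ is $\overline D/D$, which gives the second.

(1) $\Leftrightarrow$ (2). As $u\cM$ is Hausdorff, $D$ is trivial if and only if $\overline D$ is.

(3) $\Rightarrow$ (2). In this case $D$ consists of idempotents, so $D=\{u\}$.

(2) $\Rightarrow$ (3). Let $\eta\in J^2$. Then $\eta$ lies in some Ellis group $v\cN$. Both $u\eta u$ and $uvu$ belong to $D=\{u\}$, so $\eta=v\in J$ by Fact \ref{fac:Ellis}(3).
\end{proof}

\subsection{$G$-compactness}

For small tuples $a,a'$, let $d(a,a')$ be the least $n$ for which there are $a=a_0,\dots,a_n=a'$ such that any two consecutive tuples have the same type over some small model, and $\infty$ if there is no such $n$. For tuples from $\fC$, this can be computed in $\fC$ or in a larger monster model $\fC'\succ\fC$. The diameter of the Lascar strong type of $\bar m$ is
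\[
\delta:=\sup\{d(\bar m,\sigma(\bar m)):\sigma\in\Autf(\fC)\}.
\]

\begin{fact}\cite{New03}\label{fac:diam}
$T$ is $G$-compact if and only if $\delta<\infty$.
\end{fact}

Let $\ell$ be the least $n$ with $J^n=\langle J\rangle$, and $\ell:=\infty$ if there is none.

\begin{corollary}\label{cor:Gcompact}
If $T$ is NIP, then $\delta-1\leq\ell\leq2\delta+5$. In particular, $T$ is $G$-compact if and only if $\ell<\infty$.
\end{corollary}

\begin{proof}
Assume $\delta<\infty$. Any $\sigma\in\Autf(\fC)$ agrees on $M$ with a product of $\delta$ automorphisms each fixing a small model pointwise, so it is itself a product of $\delta+1$ such automorphisms. By Lemma \ref{lem:Sigma}, we can take $k=2\delta+2$ in \eqref{eq:count}. Hence $\ell\leq2\delta+5$.

For the other inequality we use the following.

\begin{clm*}
Let $q,q'\in Y$ be proximal, and let $a,a'$ in $\fC'$ realize their restrictions to the variables $\bar x_M$. Then $d(a,a')\leq1$.
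\end{clm*}

\begin{proof}[Proof of the claim]
Let $\Delta$ be a finite set of $\cL$-formulas $\varphi(\bar x_M,\bar y)$, where $\bar y$ corresponds to $\bar m$. By proximality, there is $\tau\in\Aut(\fC)$ such that $\tau q$ and $\tau q'$ agree on $\varphi(\bar x_M,\bar m)$ for all $\varphi\in\Delta$. That is, $\models\varphi(a,\tau^{-1}(\bar m))\leftrightarrow\varphi(a',\tau^{-1}(\bar m))$ for all $\varphi\in\Delta$. By compactness, there is $\bar m'\equiv\bar m$ in $\fC'$ with $a\equiv_{\bar m'}a'$.
\end{proof}

Assume $\ell<\infty$, and let $\sigma\in\Autf(\fC)$ and $u\in J$. By Theorem \ref{thm:main}(2), $\sigma u=w_\ell\cdots w_1$ for some $w_i\in J$. Consecutive terms of the sequence
\[
p_0,\quad w_1(p_0),\quad\dots,\quad(w_\ell\cdots w_1)(p_0)=(\sigma u)(p_0),\quad\sigma p_0
\]
are proximal, as witnessed by $w_1,\dots,w_\ell$ and $u\sigma^{-1}$. By the claim, $d(\bar m,\sigma(\bar m))\leq\ell+1$. So $\delta\leq\ell+1$, and the last statement follows from Fact \ref{fac:diam}.
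\end{proof}

\subsection{The role of NIP}

Without NIP, a discontinuous character of the Galois group can be coded by an externally definable set.

\begin{example}\label{ex}
Let $T$ be the model completion of the theory saying that $P$ is a graph relation and that each $\sim_n$, $n<\omega$, is an equivalence relation with at most two classes. Thus the relations $\sim_n$ are independent and $P$ is a random graph on top of them. The theory is complete, eliminates quantifiers, and has a unique $1$-type over $\emptyset$.

Let $\lambda\colon\Aut(\fC)\to(\mathbb Z/2\mathbb Z)^\omega$ be the homomorphism recording for which $n$ the two $\sim_n$-classes are exchanged. Fix $a\in M$, and for $b\in\fC$ let $\gamma(b)$ be the characteristic function of $\{n:b\not\sim_n a\}$. Then $\lambda(\sigma)=\gamma(\sigma(a))=\gamma(\sigma^{-1}(a))$. It follows that $\lambda$ is onto, and that it induces a continuous epimorphism $\GalKP(T)\to(\mathbb Z/2\mathbb Z)^\omega$, which is a quotient map by compactness. Let $\theta\colon(\mathbb Z/2\mathbb Z)^\omega\to\mathbb Z/2\mathbb Z$ be the limit along a non-principal ultrafilter. This is a discontinuous homomorphism, so $\theta\circ\lambda$ does not factor continuously through $\GalKP(T)$.

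On the other hand, by the extension axioms and the uniqueness of the $1$-type over $\emptyset$, there is $p\in Y$ such that $P(x_a,b)\in p$ if and only if $\theta(\gamma(b))=1$. Then
\[
P(x_a,a)\in\sigma p\iff\theta(\lambda(\sigma))=1.
\]
So $\theta\circ\lambda$ extends to a continuous map $E\to\mathbb Z/2\mathbb Z$, and the conclusion of Corollary \ref{cor:Bohr} fails for $T$. The proof of that corollary used NIP only through Theorem \ref{thm:main}(1), so the conclusion of the latter fails as well.
\end{example}

Our proof relies on the saturation and homogeneity of $\fC$. It does not settle the corresponding question for a definable group acting on its external types over an arbitrary model.

\begin{problem}
Let $G$ be a group definable in an NIP structure $M$. Is $G(\fC)/G^{000}$ the maximal group image of the semigroup $S_{G,\mathrm{ext}}(M)$?
\end{problem}

\end{document}
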